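\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\semd}[1]{\llbracket #1\rrbracket_{d}}
\newcommand{\g}[2]{\texttt{#1}(#2)}
\newcommand{\sskip}{\texttt{skip}}
\newcommand{\sif}[3]{\texttt{if}\ #1\ \texttt{then}\ #2\ \texttt{else}\ #3\ \texttt{fi}}
\newcommand{\swhile}[2]{\texttt{while}\ #1\ \texttt{do}\ #2\ \texttt{od}}
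\newcommand{\meas}{\mathit{meas}}
\newcommand{\en}{\mathrm{in}}
\newcommand{\ex}{\mathrm{out}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\eq}{eq}

\title{Optimal Sign-Free Analysis of Entanglement in Quantum Programs using Bell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compiler of quantum programs has to know which qubits may be entangled.
Honda's static analysis records a partition of the qubits together with stabilizers without signs.
It is sound, but it loses information at $\texttt{T}$ gates and where control paths meet.
In this paper, we describe a state by polynomial equations on the Bell-basis support of two copies of it.
For each degree $d\ge2$, this gives a lattice with an exact join and a sound analysis that takes time $|C|\,N^{O(d)}$ on a program $C$ with $N$ qubits.
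Our main theorem is a completeness theorem.
If no path contains more than $d-2$ measurements of a kind that we call costly, the analysis finds exactly the separability that survives Pauli faults, and so no analysis that forgets signs can do better.
The numbers of $\texttt{T}$ gates, branches and loops are unrestricted.
As a consequence, for a circuit of Clifford gates and independently parametrised rotations, we compute in deterministic polynomial time the finest product decomposition of the output for almost all angles.
Under the Exponential Time Hypothesis, the exponent of the running time is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Discarding or measuring a qubit affects the qubits that are entangled with it.
A compiler that reuses ancillas therefore needs a static account of entanglement.
Perdrix gave one by abstract interpretation~\cite{P08}, recording a partition of the qubits and a basis for each separated qubit.
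Honda~\cite{H15} attached a stabilizer without signs to each block, so that the analysis can see a gate or a measurement undo entanglement.
He proved soundness for two domains and asked for further refinement, in particular for a better join.

Later work added other information.
Assolini, Di~Pierro and Mastroeni~\cite{ADM25} refine partitions by a second equivalence relation and by labels.
The logic of Sundaram et al.~\cite{SRSCL26} proves separability in circuits, with predicates that may double in size at each non-Clifford gate.
Abstraqt~\cite{BPBV23} avoids such growth by merging summands.
Branch-aware constant propagation~\cite{FC26} follows amplitudes and branches until their numbers pass a threshold.
All these methods are sound, but none of them is guaranteed to be both fast and exact on programs with many non-Clifford gates or many paths.

The following program, run on $\ket{000}$, shows what partitions and stabilizers miss.
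\begin{align*}
\texttt{LOOP}\equiv{}&\g{H}{0};\g{T}{0};\g{H}{1};\g{T}{1};\g{CX}{0,1};\g{H}{2};\\
&\swhile{2}{\g{T}{0};\g{H}{1};\g{T}{1};\g{H}{1};\g{H}{2}};\ \g{CX}{0,1}
\end{align*}
The body commutes with $\g{CX}{0,1}$, so all qubits are separated at the end.
On entering the loop, however, qubits $0$ and $1$ are entangled and have no Pauli stabilizer.
Nothing in Honda's domains can remember that their entanglement is removable.

In this paper, we look at two copies of the state in the Bell basis.
There a stabilizer is an affine equation over $\F$, a product cut is a quadratic equation, and a Clifford gate is an affine change of variables.
This dictionary is not ours.
It comes from Bell sampling~\cite{M17,HG24}, and Haug~\cite{Haug26} and Aguilar et al.~\cite{AJEB26} recently used the space of all quadratic equations to learn a hidden product structure from copies of an unknown state.
We compute such equations from the text of a program, through non-Clifford gates, measurements and loops, and we determine when none of them is lost.
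The results are as follows.
\begin{itemize}
\item For each $d\ge2$, we obtain a monotone and sound analysis in time $|C|\,N^{O(d)}$ (Proposition~\ref{prp:alg} and Theorem~\ref{thm:sound}).
When loops are evaluated by the same rule, $d=2$ already refines both of Honda's analyses, on all inputs that do not use his symbol for a maximally mixed qubit (Theorem~\ref{thm:honda}).
\item Call a measurement \emph{costly} unless the measured qubit is separated or a stabilizer makes the outcome random.
If each path has at most $d-2$ costly measurements, the analysis returns the \emph{finest} partition that is valid for all runs with Pauli faults (Theorem~\ref{thm:main}).
No sign-free domain, however large, proves more (Corollary~\ref{cor:opt}).
\item The analysis is also exact without faults for two classes of programs (Theorem~\ref{thm:free}).
One contains all Clifford programs whose branches and loops are driven by coin tosses.
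The other contains all circuits of Clifford gates and rotations, for almost all angles.
\item The dependence on costly measurements is unavoidable, and dropping the faults in general makes the problem coNP-hard (Theorem~\ref{thm:hard}).
\end{itemize}
To our knowledge, this is the first completeness theorem for a polynomial-time entanglement analysis that allows loops and any number of non-Clifford gates.

\section{Preliminaries}

\subsection{Bell Basis}

Let $\Q=\{0,\dots,N-1\}$ be the set of qubits.
By a state we mean a nonzero vector, which we do not normalise.
It is a \emph{product across} $A\subseteq\Q$ if it is the tensor product of a state of $A$ and a state of $\Q\setminus A$.
It is a \emph{product along} a partition $\pi$ if it is a tensor product of states of the blocks.
A partial density matrix is \emph{$\pi$-separable} if it is a sum of matrices $\ket\psi\bra\psi$ in which each $\psi$ is a product along $\pi$.

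Let $V=\F^{2N}$, with coordinates $a_i,b_i$ for $i\in\Q$.
For $x\in V$, let $\beta_x$ be the state of two copies of $\Q$ in which the two copies of qubit $i$ are in the Bell state $(\ket{0,a_i}+(-1)^{b_i}\ket{1,a_i+1})/\sqrt2$.
These states form an orthonormal basis.
The \emph{support} of $\psi$ is
\[
\supp\psi=\{x\in V\mid\langle\beta_x|\psi\otimes\psi\rangle\neq0\}.
\]
The zero vector has empty support, and the support of a set of vectors is the union of their supports.

We identify a function $V\to\F$ with its multilinear polynomial.
For $A\subseteq\Q$ and a Pauli string $P=\bigotimes_iP_i$, define
\[
q_A=\sum_{i\in A}a_ib_i,\qquad
\ell_P=\sum_{P_i=\Z}a_i+\sum_{P_i=\X}b_i+\sum_{P_i=\Y}(a_i+b_i+1).
\]
We write $q_i$ for $q_{\{i\}}$ and put $\ell_{-P}=\ell_P$.
Exchanging the two copies of $A$ multiplies $\beta_x$ by $(-1)^{q_A(x)}$, and $P\otimes P$ multiplies it by $(-1)^{\ell_P(x)}$.
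In particular, $\ell_{PP'}=\ell_P+\ell_{P'}$ if $P$ and $P'$ commute.
Let $v_P\in V$ have $a_i=1$ exactly when $P_i\in\{\X,\Y\}$, and $b_i=1$ exactly when $P_i\in\{\Y,\Z\}$.

To each basic Clifford gate $U$ we assign an affine involution $\sigma_U$ of $V$.
It is the identity for the Pauli gates.
For the other gates it changes only the coordinates shown:
\[
\sigma_{\g{H}{i}}\colon(a_i,b_i)\mapsto(b_i,a_i),\qquad
\sigma_{\g{S}{i}}\colon b_i\mapsto a_i+b_i+1,\qquad
\sigma_{\g{CX}{i,j}}\colon(a_j,b_i)\mapsto(a_i+a_j,\,b_i+b_j).
\]
The following facts are known~\cite{M17,HG24,Haug26,AJEB26}.

\begin{lem}\label{lem:dict}
Let $\psi$ be a state.
\begin{enumerate}
\item $\psi$ is a product across $A$ if and only if $q_A$ vanishes on $\supp\psi$.
\item The affine functions vanishing on $\supp\psi$ are exactly the $\ell_P$ such that $\psi$ is an eigenvector of $P$.
For such $P$, we have $\supp\psi+v_P=\supp\psi$.
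\item For a basic Clifford gate $U$, we have $\ell_P\circ\sigma_U=\ell_{UPU^\dagger}$ and $\supp U\psi=\sigma_U(\supp\psi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Normalise $\psi$.
(1) The exchange of the copies of $A$ has expectation $\operatorname{tr}\rho_A^2$ in $\psi\otimes\psi$, where $\rho_A$ is the reduced state.
Both conditions say that this expectation is $1$.

(2) Every affine function is $\ell_P$ or $\ell_P+1$ for some $P$.
The expectation of $P\otimes P$ is $\bra\psi P\ket\psi^2$.
It is never $-1$, and it is $1$ exactly for eigenvectors.
Applying $P$ to the first copy sends $\beta_x$ to a multiple of $\beta_{x+v_P}$, and for an eigenvector it fixes $\psi\otimes\psi$ up to sign.

(3) The first identity is the usual table for conjugation by $U$.
Since $U^2$ is a Pauli string, $U^\dagger PU=\pm UPU^\dagger$.
The eigenvalues of the operators $P\otimes P$ determine $\beta_x$ up to a scalar, so $(U\otimes U)\beta_x$ is a multiple of $\beta_{\sigma_U(x)}$.
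\end{proof}

\subsection{Quantum Imperative Language}

Our target is the language QIL of~\cite{P08,H15}.
\begin{align*}
C,C'::={}&\sskip\mid C;C'\mid\g{X}{i}\mid\g{Y}{i}\mid\g{Z}{i}\mid\g{H}{i}\mid\g{S}{i}\mid\g{T}{i}\mid\g{CX}{i,j}\\
&\mid\sif{i}{C}{C'}\mid\swhile{i}{C}
\end{align*}
Here $i\ne j$, and $\texttt{T}$ is $R_{\pi/4}$, where $R_\theta=\mathrm{diag}(1,e^{\mathrm{i}\theta})$.
We abbreviate $\g{meas}{i}\equiv\sif{i}{\sskip}{\sskip}$ and $\texttt{INIT}_i\equiv\sif{i}{\sskip}{\g{X}{i}}$.
The number of statements of $C$ is $|C|$.

Each program has a \emph{flow graph} with an entry point $\en$ and an exit point $\ex$, in which each edge $e$ carries an operator $M_e$.
Let $\Pi^i_m$ be the projection of qubit $i$ onto $\ket m$.
A gate or $\sskip$ is a single edge, and $C;C'$ identifies the exit of $C$ with the entry of $C'$.
A conditional has edges $\Pi^i_0$ and $\Pi^i_1$ from its entry to the entries of $C$ and $C'$, and identity edges from their exits to its exit.
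A loop has a head, which is reached by identity edges from the entry of the loop and from the exit of the body.
From the head, $\Pi^i_0$ leads to the entry of the body and $\Pi^i_1$ to the exit of the loop.
A point with two outgoing projections is a \emph{test}.

For a path $p$, let $M_p$ be the product of its operators.
The concrete semantics is
\[
\sem{C}(\rho)=\sum_{p\colon\en\to\ex}M_p\,\rho\,M_p^\dagger .
\]
A \emph{run} from $\psi$ is a path $p$ from the entry with $M_p\psi\ne0$, and it \emph{reaches} the state $M_p\psi$.
A \emph{faulty run} may also apply an arbitrary Pauli string each time it visits a point.
Every run is a faulty run.
States reached at the exit are \emph{outputs}.

We recall Honda's domains.
An element $\gamma$ of $C^{\Q}$ is a partition of $\Q$ in which each block carries either a list of commuting Pauli rows without signs or the symbol $\blacksquare$, which means that nothing is known.
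It describes mixtures of states that are products along the partition and eigenvectors of all rows.
The domain $E^{\Q}$ also allows incomplete lists, and rows that contain an absorbing symbol $\heartsuit$ for an unknown entry.
Such rows impose no condition on the state.
Both domains have a further label $\I$ for a maximally mixed qubit, which appears in a result only if it appears in the input.

\section{Abstract domain on Bell equations}

Lemma~\ref{lem:dict} tells us how Clifford gates move supports.
We first do the same for rotations and projections.
For $W\subseteq V$, put
\[
t_i(W)=W\cup\sigma_{\g{S}{i}}(W),\qquad m_i(W)=t_i(W\cap\{a_i=0\}).
\]
Note that $\sigma_{\g{S}{i}}$ fixes the points with $a_i=1$ and flips $b_i$ at the others.

\begin{lem}\label{lem:step}
Let $\psi$ be a state and let the rotations act on qubit $i$.
\begin{enumerate}
\item If $\theta-\theta'\notin\pi\mathbb{Z}$, then $\supp R_\theta\psi\cup\supp R_{\theta'}\psi=t_i(\supp\psi)$.
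\item $\supp\Pi^i_0\psi\cup\supp\Pi^i_1\psi=m_i(\supp\psi)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $a_i(x)=1$, then $R_\theta\otimes R_\theta$ multiplies $\beta_x$ by $e^{\mathrm{i}\theta}$ and $\Pi^i_m\otimes\Pi^i_m$ annihilates it.
The other points form pairs that differ only in $b_i$.
On the two amplitudes of such a pair, these operators act by
\[
e^{\mathrm{i}\theta}\begin{pmatrix}\cos\theta&-\mathrm{i}\sin\theta\\-\mathrm{i}\sin\theta&\cos\theta\end{pmatrix}
\qquad\text{and}\qquad
\frac12\begin{pmatrix}1&(-1)^m\\(-1)^m&1\end{pmatrix}.
\]
A pair with two zero amplitudes remains so.
The first rows of the matrices for $\theta$ and $\theta'$ are linearly independent because $\sin(\theta-\theta')\ne0$, and so are the second rows.
Hence, if a pair meets $\supp\psi$, each of its points has a nonzero amplitude for at least one of the two angles.
The same argument applies to $m=0,1$.
\end{proof}

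Part (1) is a counterpart, for supports, of the observation of Heyraud et al.~\cite{HLDLC23} that two copies of a symmetrically distributed random rotation average to a combination of Clifford channels.

For an edge $e$, let $g_e$ be the identity, $\sigma_U$, $t_i$ or $m_i$, according as $e$ carries the identity, a Clifford gate $U$, $\g{T}{i}$ or a projection of qubit $i$.
Each $g_e$ preserves unions, and we have shown that
\begin{equation}\label{eq:step}
\supp M_e\psi\subseteq g_e(\supp\psi).
\end{equation}
This remains true if $\texttt{T}$ is replaced by any $R_\theta$.
The maps $g_e$ turn a quantum program into a nondeterministic classical program on $2N$ bits.
We analyse that program by polynomial invariants of bounded degree, following an idea of Karr~\cite{K76} and of M\"uller-Olm and Seidl~\cite{MS04}.
The closure below is that of bounded-degree polynomial calculus~\cite{CEI96}.

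\begin{dfn}
Fix $d\ge2$.
Let $\Poly_d$ be the space of functions $V\to\F$ of degree at most $d$, and let $D\le(2N+1)^d$ be its dimension.
A subspace $J\subseteq\Poly_d$ is \emph{closed} if $hf\in J$ whenever $f\in J$, $\deg f<d$ and $h$ is affine.
The set of closed subspaces is $B^{\Q}_d$, and $\cl(G)$ is the smallest closed subspace that contains $G$.
For $W\subseteq V$, let $\Eq_k(W)$ be the space of functions of degree at most $k$ that vanish on $W$.
\end{dfn}

\begin{dfn}
We write $J\vDash\psi$ if every $f\in J$ vanishes on $\supp\psi$, and $J\vDash\rho$ if $\rho$ is a finite sum of matrices $\ket\psi\bra\psi$ with $J\vDash\psi$.
The partition $\pi(J)$ puts two qubits in the same block unless some $A$ with $q_A\in J$ contains exactly one of them.
\end{dfn}

Since $q_A$ is linear in the indicator vector of $A$, we obtain $\pi(J)$ from a basis of the solutions of one linear system.

\begin{prp}\label{prp:lattice}
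Ordered by reverse inclusion, $B^{\Q}_d$ is a lattice of height at most $D$.
Its join is intersection, and the join is exact: $\Eq_d(W)\cap\Eq_d(W')=\Eq_d(W\cup W')$.
If $J\vDash\psi$, then $\psi$ is a product along $\pi(J)$.
Hence $J\vDash\rho$ implies that $\rho$ is $\pi(J)$-separable.
\end{prp}
\begin{proof}
The spaces $\Eq_d(W)$, including $\Poly_d=\Eq_d(\emptyset)$, are closed, and so are intersections of closed subspaces.
The dimension changes at each step of a strict chain.
This gives the claims on the lattice.
Suppose that $\psi$ is a product across both $A$ and $A'$.
Then $\rho_{A'}=\rho_{A'\cap A}\otimes\rho_{A'\setminus A}$ is pure, so $\psi$ is a product across $A\cap A'$.
Each block of $\pi(J)$ is an intersection of sets $A$ with $q_A\in J$ and of complements of such sets.
By Lemma~\ref{lem:dict}(1), each block therefore has a pure reduced state.
\end{proof}

Write $J\circ\sigma=\{f\circ\sigma\mid f\in J\}$.
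An invertible affine substitution preserves degrees, so it preserves closedness.
The abstract semantics $\semd{C}\colon B^{\Q}_d\to B^{\Q}_d$ is as follows, where $U$ is a basic Clifford gate.
\begin{align*}
\semd{\sskip}(J)&=J\\
\semd{C;C'}(J)&=\semd{C'}(\semd{C}(J))\\
\semd{U}(J)&=J\circ\sigma_U\\
\semd{\g{T}{i}}(J)&=J\cap(J\circ\sigma_{\g{S}{i}})\\
\meas_i(J)&=\semd{\g{T}{i}}(\cl(J\cup\{a_i\}))\\
\semd{\sif{i}{C}{C'}}(J)&=\semd{C}(\meas_i(J))\cap\semd{C'}(\meas_i(J))\\
\semd{\swhile{i}{C}}(J)&=\meas_i\bigl(\textstyle\bigcap_nK_n\bigr)
\end{align*}
In the last line, $K_0=J$ and $K_{n+1}=K_n\cap\semd{C}(\meas_i(K_n))$.

\begin{exm}\label{exm:loop}
We analyse \texttt{LOOP} with $d=2$, starting from $\cl\{a_0,a_1,a_2\}$.
This space contains $q_0$ and $q_1$, which no one-qubit gate removes.
The first $\texttt{CX}$ turns them into
\[
f=a_0(b_0+b_1),\qquad f'=(a_0+a_1)b_1 .
\]
Both are fixed by $\sigma_{\g{S}{0}}$, since $a_0(a_0+1)=0$, so they survive $\g{T}{0}$.
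The gate $\g{H}{1}$ turns them into $a_0(b_0+a_1)$ and $(a_0+b_1)a_1$.
These survive $\g{T}{1}$ in the same way, and the next $\g{H}{1}$ restores $f$ and $f'$.
Operations on qubit $2$ keep them too, so they belong to every $K_n$.
The last $\texttt{CX}$ gives back $q_0$ and $q_1$, and we conclude that all three qubits are separated.
Both of Honda's analyses end with the block $(\{0,1\},\blacksquare)$.
\end{exm}

To compute the semantics, we use the flow graph.
For an edge $e$, let $F_e$ be the abstract semantics of its gate, the identity for an identity edge, and $\meas_i$ for a projection of qubit $i$.
An \emph{annotation} assigns an element $J_u\in B^{\Q}_d$ to each point $u$.
It is \emph{valid} if $J_v\subseteq F_e(J_u)$ for every edge $e\colon u\to v$.
The word ``largest'' will refer to inclusion.

\begin{prp}\label{prp:alg}
The map $\semd{C}$ is monotone.
There is a largest valid annotation with $J_{\en}=J$, and it has $J_{\ex}=\semd{C}(J)$.
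It can be computed with $O(|C|\,ND^4)$ operations in $\F$.
\end{prp}
\begin{proof}
By induction on $C$, we show monotonicity together with two claims:
(i) every valid annotation has $J_{\ex}\subseteq\semd{C}(J_{\en})$;
(ii) for each $J$, some valid annotation has $J_{\en}=J$ and $J_{\ex}=\semd{C}(J)$.
All three are immediate from the definitions except for loops.
For a loop with body $C'$, monotonicity of $\semd{C'}$ shows that $\bigcap_nK_n$ is the largest $K$ such that $K\subseteq J$ and $K\subseteq\semd{C'}(\meas_i(K))$.
It is therefore monotone in $J$.
In a valid annotation, the value at the head satisfies both inclusions by (i) for $C'$, which gives (i).
Placing $\bigcap_nK_n$ at the head and using (ii) for $C'$ gives (ii).

Now start with $J$ at the entry and $\Poly_d$ elsewhere.
While some edge $e\colon u\to v$ violates validity, replace $J_v$ by $J_v\cap F_e(J_u)$.
By monotonicity, every valid annotation with entry value $J$ stays contained in the current one.
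So the process ends with the largest one, whose exit value is $\semd{C}(J)$ by (i) and (ii).

An edge needs to be examined again only when its source shrinks, so it is examined at most $D+1$ times.
Substitution and intersection take $O(D^3)$ operations.
For a closure, keep a basis with distinct leading monomials in an order that respects degree.
Multiply each basis element of degree below $d$ once by each variable, reduce the product, and add it to the basis if it is nonzero.
This takes $O(ND)$ reductions of $O(D^2)$ operations each.
\end{proof}

\begin{thm}\label{thm:sound}
Let $(J_u)$ be a valid annotation and $J_{\en}\vDash\psi$.
If a faulty run from $\psi$ reaches $\psi'$ at $u$, then $J_u\vDash\psi'$.
Moreover, $J\vDash\rho$ implies $\semd{C}(J)\vDash\sem{C}(\rho)$.
\end{thm}
\begin{proof}
Suppose that $K$ vanishes on $W$.
Then $K\circ\sigma_U$ vanishes on $\sigma_U(W)$ because $\sigma_U$ is an involution, and $\cl(K\cup\{a_i\})$ vanishes on $W\cap\{a_i=0\}$.
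It follows that $F_e(K)$ vanishes on $g_e(W)$ for every edge $e$.
Pauli faults do not change supports, so \eqref{eq:step} gives the first claim by induction on the run.

By Proposition~\ref{prp:alg}, $\sem{C}(\rho)$ is then a convergent sum of matrices $\ket{\psi'}\bra{\psi'}$ with $\semd{C}(J)\vDash\psi'$.
Those of trace one form a compact set, so the convex cone that they generate is closed.
Hence the sum can be rewritten as a finite one.
\end{proof}

We next compare our semantics with Honda's.
For an element $\gamma$ of $C^{\Q}$ or $E^{\Q}$ without the label $\I$, let $\eq(\gamma)$ consist of $q_A$ for each block $A$ and $\ell_P$ for each row $P$ without $\heartsuit$.
By Lemma~\ref{lem:dict}, these equations say exactly what $\gamma$ says about a pure state.

Honda evaluates a loop by joining the values $\meas_i((\sem{C}\circ\meas_i)^n(\gamma))$ over all $n$, where $\sem{C}$ and $\meas_i$ stand for his abstract operations.
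We call this the \emph{unrolling rule}, and ours the \emph{accumulating rule}.
Either rule can be used in either domain.
Unrolling is sound in our domain too, since the $n$th term covers the runs with $n$ iterations, but the time bound of Proposition~\ref{prp:alg} is only for accumulation.

\begin{thm}\label{thm:honda}
Let $\gamma$ be an element of $C^{\Q}$ or $E^{\Q}$ without the label $\I$, and let $\eq(\gamma)\subseteq J$.
Let $\gamma'$ and $J'$ be the results of Honda's semantics and of ours on a program, with the same loop rule.
Then $\eq(\gamma')\subseteq J'$.
In particular, $\pi(J')$ refines the partition of $\gamma'$, and it may do so strictly.
\end{thm}
\begin{proof}
Let $G$ be the group, up to signs, generated by the rows of $\gamma$ without $\heartsuit$.
Then $\ell_P\in J$ for all $P\in G$, and $q_A\in J$ for every union $A$ of blocks.
No operation of~\cite{H15} turns a row with $\heartsuit$ into a row without it.
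Each operation there is composed of the following steps and of forgetting rows.
We check that each step preserves the inclusion.

\emph{Splitting.}
A qubit $j$ is split from its block $A$ only if $G$ contains a one-qubit Pauli operator on $j$.
Then $J$ contains $a_j$, $b_j$ or $a_j+b_j+1$.
Since $q_j=a_jb_j=a_j(a_j+b_j+1)$, closedness gives $q_j\in J$, and hence $q_{A\setminus\{j\}}=q_A+q_j\in J$.

\emph{A Clifford gate $U$.}
The new rows lie in $UGU^\dagger$, so Lemma~\ref{lem:dict}(3) deals with them.
If $U$ acts inside $A$ or outside $A$, then $q_A\circ\sigma_U=q_A$.
This deals with all new blocks, unless $\g{CX}{i,j}$ connects two blocks that are not merged.
That happens only if $G$ contains $\Z$ on $i$ or $\X$ on $j$.
Then $a_i$ or $b_j$ is in $J$, and so is $a_ib_j$.
For each of the two blocks, $q_A\circ\sigma_U=q_A+a_ib_j\in J$, that is, $q_A\in J\circ\sigma_U$.

\emph{The gate $\g{T}{i}$.}
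The partition is unchanged, and the remaining Pauli rows are elements $P\in G$ with $P_i\in\{\I,\Z\}$.
Their functions $\ell_P$ and all $q_A$ are fixed by $\sigma_{\g{S}{i}}$, so they are kept.

\emph{Measurement of $i$.}
The new rows are generated by $\Z$ on $i$ and by elements $P\in G$ with $P_i\in\{\I,\Z\}$, and the new blocks arise by splitting.
The functions $a_i$, these $\ell_P$ and the old $q_A$ lie in $\cl(J\cup\{a_i\})$ and are fixed by $\sigma_{\g{S}{i}}$.
So they lie in $\meas_i(J)$.

\emph{Join.}
A block of the join, or of the approximate join in $E^{\Q}$, is a union of blocks of each argument.
It keeps rows only if both arguments have those rows on that block.
So its equations lie in the intersection.

The inclusion now follows by induction on the program, with an inner induction on $n$ for either loop rule.
Example~\ref{exm:loop} shows strictness.
\end{proof}

\section{Completeness of the abstract domain}

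Soundness does not tell us how much an analysis misses.
Consider the following two programs on $\ket{00}$.
\[
\g{H}{0};\g{T}{0};\g{X}{0};\g{T}{0};\g{H}{0};\g{CX}{0,1}
\qquad\qquad
\g{H}{0};\g{T}{0};\g{T}{0};\g{H}{0};\g{CX}{0,1}
\]
The first outputs $\ket{00}$ up to a phase, and the second outputs a maximally entangled state.
They differ by one Pauli gate.
An analysis that forgets signs cannot tell them apart, so it must report possible entanglement for both.
The most that it can find is the separability of all \emph{faulty} runs.
We now show that our analysis reaches this limit.

Fix a program $C$ and a nonempty set $\Psi$ of input states.
Let $\Psi_u$ be the set of states that faulty runs from $\Psi$ reach at $u$, and let $W_u=\supp\Psi_u$.
Each $\Psi_u$ is nonempty, because a fault can change the outcome of a test.

\begin{lem}\label{lem:exact}
For every edge $e\colon u\to v$, we have $g_e(W_u)\subseteq W_v$.
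Moreover, $W_u$ is the union of the sets $g_{e_n}\cdots g_{e_1}(\supp\Psi)$ over all paths $e_1,\dots,e_n$ from the entry to $u$.
\end{lem}
\begin{proof}
For identity and Clifford edges, use Lemma~\ref{lem:dict}(3).
Otherwise, let $e$ act on qubit $i$, and let $\X$ act on that qubit.
If $\psi\in\Psi_u$, then $\X\psi\in\Psi_u$, so $W_v$ contains the supports of both $M_e\psi$ and $M_e\X\psi$.
The latter is also the support of $\X M_e\X\psi$.
Now $\X R_{\pi/4}\X$ is a multiple of $R_{-\pi/4}$, and $\X\Pi^i_m\X=\Pi^i_{1-m}$.
So Lemma~\ref{lem:step} gives $g_e(\supp\psi)\subseteq W_v$.
This proves the first claim and one inclusion of the second.
The other inclusion follows from \eqref{eq:step}.
\end{proof}

Thus passing to supports loses nothing about faulty runs.
It remains to see what is lost by bounding the degree.

\begin{dfn}
A test $u$ of qubit $i$ is \emph{local} if $q_i$ vanishes on $W_u$.
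It is \emph{random} if some affine function in which $b_i$ occurs vanishes on $W_u$.
It is \emph{costly} if it is neither.
The \emph{cost} of a path is the number of times that it leaves a costly test.
The cost of $C$ on $\Psi$ is the supremum of the costs of all paths from the entry.
\end{dfn}

By Lemma~\ref{lem:dict}, a test is local if the measured qubit is separated in all states of $\Psi_u$.
It is random if these states are eigenvectors of one Pauli string that anticommutes with the measured $\Z$.

\begin{exm}\label{exm:cost}
A program without tests has cost $0$, however many $\texttt{T}$ gates it has.
Resetting a separated qubit is a local test.
Both tests in the teleportation of an arbitrary state are random, because of the stabilizers $\X\Z\Z$ and $\I\X\X$.
A stabilizer circuit with measurements and Pauli corrections has cost $0$ on $\ket{0\cdots0}$, since all states at a point have the same maximal stabilizer group up to signs.

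With a coin qubit $r$ that is used for nothing else, define
\begin{align*}
C+C'&\equiv\texttt{INIT}_r;\g{H}{r};\sif{r}{C}{C'},\\
C^*&\equiv\texttt{INIT}_r;\g{H}{r};\swhile{r}{C;\texttt{INIT}_r;\g{H}{r}}.
\end{align*}
The tests in $\texttt{INIT}_r$ are local and the other new tests are random.
Hence every program built from gates by sequencing, $+$ and $*$ has cost $0$.
\end{exm}

The following is our main theorem.

\begin{thm}\label{thm:main}
Suppose that $C$ has cost at most $d-2$ on $\Psi$, or that $d\ge2N$.
Let $J=\Eq_d(\supp\Psi)$, and let $(J_u)$ be the largest valid annotation with $J_{\en}=J$.
Then, at every point $u$,
\[
J_u\cap\Poly_2=\Eq_2(W_u).
\]
In particular, $\pi(\semd{C}(J))$ is the finest partition along which all outputs of faulty runs are products, and $\ell_P\in\semd{C}(J)$ if and only if all these outputs are eigenvectors of $P$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:sound} gives the inclusion from left to right.
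For the converse, assume first that the cost is at most $d-2$.
Let $\delta(u)$ be $d$ minus the greatest cost of a path from the entry to $u$.
Then $\delta(\en)=d$ and $\delta(u)\ge2$.
For an edge $u\to v$, we have $\delta(v)\le\delta(u)$, and the inequality is strict if $u$ is a costly test.
Put
\[
K_u=\cl(\Eq_{\delta(u)}(W_u)).
\]
We have $K_{\en}=J$.
It suffices to show that $(K_u)$ is valid, since then $\Eq_2(W_u)\subseteq K_u\subseteq J_u$.

Take an edge $e\colon u\to v$.
The space $F_e(K_u)$ is closed, and $g_e(W_u)\subseteq W_v$ by Lemma~\ref{lem:exact}.
So it suffices to show that $f\in F_e(K_u)$ whenever $\deg f\le\delta(v)$ and $f$ vanishes on $g_e(W_u)$.
This is clear for an identity edge.
For a Clifford gate $U$, the function $f\circ\sigma_U$ has the same degree as $f$ and vanishes on $W_u$, so $f\in K_u\circ\sigma_U$.
For $\g{T}{i}$, both $f$ and $f\circ\sigma_{\g{S}{i}}$ vanish on $W_u$, so $f\in K_u\cap(K_u\circ\sigma_{\g{S}{i}})$.

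Now let $e$ be a projection of qubit $i$, and put $L=\cl(K_u\cup\{a_i\})$.
The set $m_i(W_u)$ is invariant under $\sigma_{\g{S}{i}}$, so $f\circ\sigma_{\g{S}{i}}$ satisfies the same assumptions as $f$.
Hence it suffices to prove $f\in L$.
For this we find $f'\in K_u$ that agrees with $f$ on $\{a_i=0\}$.
Then every monomial of $f+f'$ contains $a_i$ and has degree at most $d$, so $f+f'\in\cl\{a_i\}$ and $f\in L$.
There are three cases.

\emph{The test is costly.}
Take $f'=(1+a_i)f$.
It vanishes on $W_u$, and its degree is at most $\delta(v)+1\le\delta(u)$.

\emph{The test is random.}
By Lemma~\ref{lem:dict}(2), there is $P$ with $P_i\in\{\X,\Y\}$ and $W_u+v_P=W_u$.
The linear map $s(x)=x+a_i(x)\,v_P$ is the identity on $\{a_i=0\}$.
Since $a_i(v_P)=1$, it sends $W_u$ into $W_u\cap\{a_i=0\}$.
Take $f'=f\circ s$.
It vanishes on $W_u$, and its degree is at most that of $f$.

\emph{The test is local.}
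Let $f'=f_0+b_if_1$ be the result of substituting $0$ for $a_i$ in $f$, where $f_0$ and $f_1$ involve neither $a_i$ nor $b_i$.
Take $x\in W_u$, say $x\in\supp\psi$ with $\psi\in\Psi_u$.
We have $\psi=\varphi\otimes\chi$ for a state $\varphi$ of qubit $i$, so $\supp\psi=\supp\varphi\times\supp\chi$.
Since $\varphi\otimes\varphi$ has a nonzero component on $\ket{00}$ or $\ket{11}$, some point of $\supp\varphi$ has $a_i=0$.
Therefore $m_i(W_u)$ contains both points obtained from $x$ by changing $(a_i,b_i)$ to $(0,0)$ and to $(0,1)$.
It follows that $f_0(x)=f_1(x)=0$.
Thus $f_0,f_1\in K_u$.
As $\deg f_1<d$, closedness gives $f'\in K_u$.

If $d\ge2N$, take $\delta(u)=d$ for all $u$ and use the first case at every test.
This is possible because every function on $V$ then has degree at most $d$.

The last sentence of the theorem follows from Lemma~\ref{lem:dict} and Proposition~\ref{prp:lattice}.
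Indeed, if all outputs are products along $\pi'$, then $q_A\in J_{\ex}$ for each block $A$ of $\pi'$, so $\pi(J_{\ex})$ refines $\pi'$.
\end{proof}

The analysis can check the hypothesis on the cost by itself.
Classify each test $u$ by using $J_u$ in place of $\Eq_2(W_u)$.
By soundness, this never underestimates the cost.
By the theorem, it gives the true cost whenever that is at most $d-2$.

The initial value is also easy to obtain.
For $\Psi=\{\ket{0\cdots0}\}$, the support is the set on which all $a_i$ vanish, so $J=\cl\{a_0,\dots,a_{N-1}\}$.
An unknown input on a set $A$ of qubits can be simulated by the prefix $(U_1+\dots+U_n)^*$ of cost $0$, where the $U_j$ are the basic Clifford gates on $A$.
Indeed, by Lemma~\ref{lem:exact} only the support of the inputs matters, and every state of $A$ has its support in $\{q_A=0\}$.
A point of that set has an even number of pairs $(a_i,b_i)=(1,1)$, so it lies in the support of a tensor product of Bell pairs and copies of $\ket0$ and $\ket+$.

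We can now say in what sense the analysis is optimal.
A \emph{sign-free invariant} is a family $(\Gamma_u)$ of sets of positive matrices such that $\Gamma_{\en}$ contains $\ket\psi\bra\psi$ for all $\psi\in\Psi$, each $\Gamma_u$ is closed under conjugation by Pauli strings, and $M_e\Gamma_uM_e^\dagger\subseteq\Gamma_v$ for every edge $e\colon u\to v$.
No bound is placed on the size of its description.
The analyses of~\cite{P08,H15} yield such families under either loop rule: let $\Gamma_u$ consist of the matrices described by some value that the analysis computes at $u$.

\begin{cor}\label{cor:opt}
Under the hypotheses of Theorem~\ref{thm:main}, let $(\Gamma_u)$ be a sign-free invariant such that every element of $\Gamma_{\ex}$ is $\pi'$-separable.
Then $\pi(\semd{C}(J))$ refines $\pi'$.
\end{cor}
\begin{proof}
By induction on faulty runs, $\ket\psi\bra\psi\in\Gamma_u$ for all $\psi\in\Psi_u$.
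A $\pi'$-separable matrix of rank one comes from a product along $\pi'$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

For two large classes of programs, faults make no difference.
Call a conditional a \emph{correction} if its branches consist only of Pauli gates and $\sskip$.
For example, $\g{meas}{i}$ and $\texttt{INIT}_i$ are corrections.

\begin{thm}\label{thm:free}
Assume the hypotheses of Theorem~\ref{thm:main}, and assume that every test is random or is the test of a correction.
Let $\pi_0=\pi(\semd{C}(J))$.
\begin{enumerate}
\item If $C$ has no $\texttt{T}$ gate, then $\pi_0$ is the finest partition along which all outputs of runs without faults are products.
\item Suppose that $C$ has no loop and has $n$ occurrences of $\texttt{T}$.
For $\theta\in\mathbb{R}^n$, let $C_\theta$ have $R_{\theta_j}$ in place of the $j$th occurrence.
For every $\theta$, all outputs of runs of $C_\theta$ are products along $\pi_0$.
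For all $\theta$ outside a set of measure zero, $\pi_0$ is the finest partition with this property.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:step} and Lemma~\ref{lem:exact}, a state reached at $u$ has its support in $W_u$, whatever the angles are.
By Lemma~\ref{lem:dict}(1) and Theorem~\ref{thm:main}, it remains to show that the supports of the outputs cover $W_{\ex}$, in (2) for almost all $\theta$.

Let $x\in W_{\ex}$.
By Lemma~\ref{lem:exact}, there are a path $e_1,\dots,e_l$ and points $x_0,\dots,x_l=x$ with $x_0\in\supp\Psi$ and $x_j\in g_{e_j}(\{x_{j-1}\})$.
We build a run without faults whose current state $\psi$ has the current point $x_j$ in its support.
Identity and Clifford edges need no choice.
At a rotation, Lemma~\ref{lem:step}(1) shows that one of the angles $\pm\pi/4$ works.
We are free to choose it, because in (2) the run meets each occurrence at most once.
At a test, Lemma~\ref{lem:step}(2) shows that one of the two outcomes works.
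For a correction we take that outcome; both branches preserve supports and lead to the same point.
At a random test, $\psi$ is an eigenvector of some $P$ with $P_i\in\{\X,\Y\}$, so $\Pi^i_1\psi=\pm P\,\Pi^i_0\psi$.
The two outcomes then give the same support, and we take the one that the path prescribes.

This proves (1).
In (2), fix the input and the path of the run just built.
The amplitude of $\beta_x$ in two copies of its output is a trigonometric polynomial in $\theta$ that is not identically zero.
Its zeros form a set of measure zero, and there are only finitely many $x$.
\end{proof}

\begin{cor}
Given a circuit $C$ of Clifford gates and independently parametrised $\Z$-rotations on $\ket{0\cdots0}$, one can compute deterministically, with $O(|C|\,N^9)$ operations, a partition along which the output is a product for all angles, and which is the finest such partition for almost all angles.
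\end{cor}
\begin{proof}
There are no tests, so Theorem~\ref{thm:free}(2) and Proposition~\ref{prp:alg} apply with $d=2$.
\end{proof}

Finally, we show that the restrictions in Theorem~\ref{thm:main} are needed.
Let \textsc{Sep} be the following problem: given $C$ and a qubit $c$, is $c$ separated in the output of every faulty run from $\ket{0\cdots0}$?
Unused qubits can be dropped, so our analysis solves it in time $|C|^{O(k)}$ for programs of cost at most $k$, where $k\ge1$.
We use the Exponential Time Hypothesis (ETH) in the following form~\cite{IPZ01}: for some $\eta>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{\eta m})$.

\begin{thm}\label{thm:hard}
\begin{enumerate}
\item \textsc{Sep} is PSPACE-complete.
\item Under ETH, there is $\varepsilon>0$ such that, for every $k\ge1/\varepsilon$, \textsc{Sep} cannot be solved in time $O(|C|^{\varepsilon k})$ on loop-free programs of cost at most $k$.
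\item For runs without faults, the problem is coNP-hard at cost $0$, both for programs without tests and for programs without $\texttt{T}$.
\end{enumerate}
The lower bounds in (1) and (2) use no $\texttt{T}$ gate.
They hold also for runs without faults, and for separability of $c$ in the output density matrix.
\end{thm}
\begin{proof}
We first simulate nondeterministic Boolean programs.
Use qubits $c$ and $c'$, some work qubits, and a coin.
Begin with $\g{H}{c};\g{CX}{c,c'}$.
Afterwards use only $\texttt{CX}$ gates whose targets are work qubits, $\texttt{meas}$ on work qubits, and the constructs $+$ and $*$ of Example~\ref{exm:cost}.
Apart from the coin and a scalar, every state of a faulty run is then a basis state or a \emph{cat} $\ket y\pm\ket{y+w}$ with $w_c=w_{c'}=1$.
We regard $w$ as the memory of a Boolean program.

Faults do not change $w$.
The gate $\g{CX}{j,l}$ adds $w_j$ to $w_l$, so $\g{CX}{c,l}$ flips $w_l$.
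The statement $\g{meas}{j}$ keeps a cat if $w_j=0$ and turns it into a basis state if $w_j=1$.
Basis states remain basis states.
Hence
\[
\g{check}{j}\equiv\g{CX}{c,j};\g{meas}{j};\g{CX}{c,j}
\]
keeps a cat exactly when $w_j=1$.
Therefore $c$ is entangled in some output if and only if some terminating execution of the Boolean program passes all its checks.
This holds with or without faults.

It holds for the output density matrix as well.
If no output is a cat, the matrix is separable.
Otherwise, trace out the coin and call the result $\rho$.
Without faults, every cat is $\ket0+\ket w$, so $\bra0\rho\ket w>0$ for some $w$ with $w_c=1$.
Let $z$ be the string whose only $1$ is at $c$.
In every string that occurs, the bits $c$ and $c'$ are equal, so $\bra z\rho\ket z=0$.
The partial transpose of $\rho$ on $c$ thus has a zero diagonal entry in row $z$, and the nonzero entry $\bra0\rho\ket w$ in the same row.
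It is not positive, so $\rho$ is entangled~\cite{Peres96}.

(1) Acceptance by linear bounded automata is PSPACE-complete~\cite{GJ79}.
Keep one bit of $w$ for each control state, each head position, and each pair of a cell and a symbol.
One step of the automaton is a choice among all pairs of a cell and a transition; each alternative checks three bits and flips the bits that change.
The program writes the initial configuration, iterates this step by $*$, and checks the bit of the accepting state.
This proves hardness.
For membership, guess a path and points $x_0,x_1,\dots$ as in Lemma~\ref{lem:exact}, storing only the current ones, and accept if $q_c=1$ at the exit.
This decides the complement of \textsc{Sep} in nondeterministic polynomial space, and Savitch's theorem applies.

(2) We use a construction in the spirit of lower bounds for the intersection of automata~\cite{FK17}.
Take a 3-CNF formula with $m$ clauses and $n\le3m$ variables.
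Divide the clauses into groups $G_1,\dots,G_k$ of size at most $\lceil m/k\rceil$.
Use a work qubit $(h,t,S)$ for each $1\le h\le k$, $0\le t\le n$ and $S\subseteq G_h$.
First flip all bits $(h,0,\emptyset)$.
Then, for $t=1,\dots,n$, execute $C_{t,0}+C_{t,1}$.
Here $C_{t,y}$ applies, for all $h$ and $S$, a $\texttt{CX}$ from $(h,t-1,S)$ to $(h,t,S\cup S')$, where $S'$ is the set of clauses of $G_h$ that are satisfied by giving the value $y$ to the $t$th variable.
By induction on $t$, exactly one bit $(h,t,S)$ is set for each $h$, and $S$ is the set of clauses of $G_h$ satisfied so far.
Finally, check the $k$ bits $(h,n,G_h)$.

Some execution passes all checks if and only if the formula is satisfiable.
Only these $k$ tests can be costly.
For fixed $k$, the program has size $m^{O(1)}2^{m/k}$ and can be built within such a time bound.
With $\varepsilon=\eta/2$ and $k\ge1/\varepsilon$, an algorithm in time $O(|C|^{\varepsilon k})$ would decide satisfiability in time $m^{O(1)}2^{\eta m/2}$, contrary to ETH.

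(3) These reductions are standard.
Given a formula $\phi$, apply $\texttt{H}$ to qubits for its variables $y$ and for one more variable $y'$.
Compute $y'\wedge\phi(y)$ into $c$ by $\texttt{X}$ and Toffoli gates on fresh qubits; the Toffoli gate has an exact Clifford+$\texttt{T}$ circuit.
The reduced state of $c$ is diagonal, and it is pure if and only if $\phi$ is unsatisfiable.
Without $\texttt{T}$, apply $\texttt{H}$ to the variables, evaluate $\phi$ on fresh qubits by conditionals and $\texttt{X}$ gates, and create a Bell pair on $c$ and $c'$ if the value is true.
No $\texttt{CX}$ precedes a test, so all tests are local.
\end{proof}

\section{Conclusion}

We replaced partitions and stabilizers by one object, a space of equations on the Bell support.
Its join is exact, which answers the request for a better join in~\cite{H15}.
For programs of bounded cost, the resulting analysis runs in polynomial time and finds all the separability that sign-free reasoning can establish.
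The reason is that neither a $\texttt{T}$ gate nor a join raises the degree of the equations that have to be known.
Only a costly measurement does, and it raises the degree by one.

Polynomial invariants were used for quantum programs by Amy and Lunderville~\cite{AL25}, who relate computational basis states of a single copy in order to merge phase gates.
Yu and Palsberg~\cite{YP21} verify assertions by tuples of local projections.
The second copy is what makes separability accessible to linear methods: the products across a cut do not form a subspace, but they are defined by a linear condition on $\psi\otimes\psi$.

Our results have limits.
Completeness concerns the outputs of individual runs, and a mixture of entangled outputs can still be separable.
Analyses that use signs or particular angles, such as~\cite{ADM25,SRSCL26,BPBV23,FC26}, can prove facts that ours does not, although by Theorem~\ref{thm:hard}(3) no polynomial-time analysis is exact on all Clifford+$\texttt{T}$ circuits unless $\mathrm{P}=\mathrm{NP}$.
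The approaches can be combined, since any cut or stabilizer known for all runs at a point may be added there as an equation without harming soundness for runs without faults.
We have not implemented the analysis, and lowering the exponent of its running time for $d=2$ is left for future work.

\end{document}
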